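# Fragmentable compact lines: a short proof of Avilés's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés proved that every fragmentable linearly ordered compact space is almost totally disconnected. We give a short direct proof, in which Zorn's lemma is applied to the coordinate functions of the desired embedding. In a separate section we give an elementary proof that such spaces are Radon–Nikodým compact. The known proof of that result uses stationary sets and a theorem of Ishiu and Moore.

## 1. Introduction

A *compact line* is a linearly ordered set $K$ that is compact in its order topology. A *quasi-metric* on $K$ is a symmetric map $d:K\times K\to[0,\infty)$ that vanishes exactly on the diagonal. No triangle inequality is assumed. We write $\operatorname{diam}A=\sup\{d(s,t):s,t\in A\}$, with $\operatorname{diam}\emptyset=0$.

The quasi-metric $d$ *fragments* $K$ if every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small diameter. (Requiring this only of closed subsets is equivalent, as one sees by passing to closures.) The space $K$ is

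- *fragmentable* if some quasi-metric fragments it;
- *Radon–Nikodým* if some lower semicontinuous metric fragments it;
- *almost totally disconnected* if it embeds in a cube $[0,1]^\Gamma$ so that each of its points has only countably many coordinates outside $\{0,1\}$.

Our main purpose is to simplify the proof of the following theorem.

**Theorem A** (Avilés [2, Theorem 3]). *Every fragmentable compact line is almost totally disconnected.*

Avilés combined this with a theorem of Arvanitakis [1] to show that a compact line fragmented by a lower semicontinuous quasi-metric is Radon–Nikodým [2, Corollary 4]. He asked whether fragmentability alone suffices. The answer is yes.

**Theorem B** (Avilés, Martínez-Cervantes, Plebanek and Todorcevic [3]). *Every fragmentable compact line is Radon–Nikodým.*

### Previous proofs

The proof of Theorem A in [2] first translates the conclusion, through two lemmas, into the existence of a certain family of intervals. This family consists of all jumps (pairs of consecutive points) and, for each $n$, a maximal disjoint family of closed intervals $[a,b]$ with $\operatorname{diam}(a,b)<1/n$. One must then fit a whole member of the family between any two given points. This is done by reducing to a connected interval and using maximality three times.

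The shortest argument I know of in the literature is implicit in the proof of [3, Theorem 3.2]. It takes a maximal disjoint family of infinite closed intervals of diameter less than $1/n$ and deletes the corresponding open intervals. It proves that the remainder $K_n$ is zero-dimensional. It then interpolates across the deleted intervals with increasing functions, obtaining a map from $K$ to the probability measures on $K_n$ that separates points at distance at least $1/n$. Evaluating these measures on the clopen initial segments of $K_n$ gives Theorem A.

Bennett and Lutzer [4] proved the related result that fragmentable generalized ordered spaces have $\sigma$-disjoint $\pi$-bases. Such a $\pi$-base, supplemented by the jumps, also yields Avilés's family of intervals.

Theorem B was first stated in a preprint of Smith [9], whose proof has a gap, as reported in [3]. The proof in [3] uses stationary subsets of $[K]^\omega$, the pressing-down lemma, the Ishiu–Moore characterization of $\sigma$-scattered orders [5], and Namioka's permanence theorems for Radon–Nikodým compacta [7].

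### What is new

Both statements are known. The contribution is their proofs.

1. **Theorem A (Section 2).** We keep Avilés's idea of taking one maximal family at each scale, but we take a maximal family of *monotone functions*. A monotone function that does not separate $x$ from $y$ is constant on $[x,y]$, so the set where it lies strictly between $0$ and $1$ cannot partly overlap $[x,y]$. One use of maximality then finishes the proof. This removes the reformulation lemmas, the separate family of jumps, the connectedness argument and the comparison of endpoints. No auxiliary zero-dimensional space or $\pi$-base is needed. The only tools are Zorn's lemma and Urysohn's lemma.

2. **Theorem B (Section 3).** We combine the same functions with a short argument about running suprema. This avoids stationary sets and the results of [1], [5] and [7]. Section 3 is a supplement and plays no part in the proof of Theorem A.

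## 2. Proof of Theorem A

Let $K$ be a compact line fragmented by a quasi-metric $d$. A *ramp* is a continuous nondecreasing function $f:K\to[0,1]$ that takes both values $0$ and $1$. Put
$$U_f=\{t\in K:0<f(t)<1\}.$$

For any $a<b$ there is a ramp $g$ with $g(a)=0$ and $g(b)=1$. This is the standard monotone form of Urysohn's lemma (cf. [6]). To see it, take a continuous $h:K\to[0,1]$ equal to $0$ on $\{t\le a\}$ and to $1$ on $\{t\ge b\}$, and let
$$g(t)=\max_{s\le t}h(s)=\max_{s\in K}h(\min\{s,t\}).$$
This is continuous, being the maximum over a compact space of a jointly continuous function.

**Proof of Theorem A.** For each $n\ge1$, use Zorn's lemma to choose a set $F_n$ of ramps that is maximal subject to the condition

> (1) the sets $U_f$, $f\in F_n$, are pairwise disjoint and have diameter less than $1/n$.

Empty sets $U_f$ are allowed. We claim:

> (2) if $x<y$ and $d(x,y)\ge 1/n$, then $f(x)\ne f(y)$ for some $f\in F_n$.

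Suppose not. Then each $f\in F_n$ is constant on $[x,y]$, so $U_f$ either contains $[x,y]$ or misses it. Since $\operatorname{diam}U_f<d(x,y)$, it misses it.

Choose $x\le a<b\le y$ with $\operatorname{diam}(a,b)<1/n$. If $(x,y)$ is empty, take $a=x$ and $b=y$; otherwise apply fragmentability to the open set $(x,y)$. Let $g$ be a ramp with $g(a)=0$ and $g(b)=1$. Then $g\notin F_n$, because $g(x)\ne g(y)$. But $U_g\subseteq(a,b)\subseteq[x,y]$, so $F_n\cup\{g\}$ still satisfies (1). This contradicts maximality and proves (2).

Let $\Gamma=\bigcup_nF_n$. The continuous map
$$K\to[0,1]^\Gamma,\qquad t\mapsto(f(t))_{f\in\Gamma},$$
is injective by (2), hence an embedding by compactness. By (1), for each $t$ and $n$ at most one $f\in F_n$ has $f(t)\notin\{0,1\}$. So each point has only countably many coordinates outside $\{0,1\}$. ∎

## 3. Supplement: an elementary proof of Theorem B

Ribarska [8] describes fragmentability by sequences of well-ordered partitions. The following lemma shows that on a compact line one can work with partitions into order-convex sets.

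**Lemma.** *Let $K$ be a nonempty fragmentable compact line. There are partitions $\mathcal P_0,\mathcal P_1,\dots$ of $K$ into convex sets, each refining the preceding one, such that:*

*(i) for each $n$, every nonempty $L\subseteq K$ has a nonempty relatively open subset contained in one member of $\mathcal P_n$;*

*(ii) any two distinct points lie in different members of some $\mathcal P_n$.*

**Proof.** Call an ordinal-valued function $r$ on a topological space a *rank* if each point $t$ has a neighbourhood on which $r\le r(t)$. Equivalently, all the sets $\{r\le\alpha\}$ are open. By considering the least value of $r$ on a set, we see that

> (3) every nonempty set has a nonempty relatively open subset on which a given rank is constant.

Given $m\ge1$, exhaust $K$ by transfinite recursion. At each stage, remove from what remains a nonempty relatively open set of diameter less than $1/m$. By induction, the set removed up to and including any stage is open in $K$. Hence the stage at which a point is removed defines a rank, whose level sets have diameter less than $1/m$. As $m$ varies, we obtain countably many ranks that together separate the points of $K$. List them as $r_1,r_2,\dots$, repeating each infinitely often.

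*Construction.* Put $\mathcal P_0=\{K\}$. Given $C\in\mathcal P_{n-1}$, fix an enumeration $C=\{c_\xi:\xi<\kappa\}$. For $t\in C$ define
$$
\begin{aligned}
\lambda(t)&=\sup\{r_n(s):s\in C,\ s\le t\}, &\qquad \sigma(t)&=\min\{\xi:c_\xi>t\},\\
\lambda'(t)&=\sup\{r_n(s):s\in C,\ s\ge t\}, &\qquad \sigma'(t)&=\min\{\xi:c_\xi<t\},
\end{aligned}
$$
where $\min\emptyset=\kappa$.

These four functions are monotone. They are also ranks on $C$. Indeed, if $V$ is a convex neighbourhood of $t$ on which $r_n\le r_n(t)$, then $\lambda\le\lambda(t)$ on $V\cap C$. If $\sigma(t)=\xi<\kappa$, then $\sigma\le\xi$ on $\{u\in C:u<c_\xi\}$, and if $\sigma(t)=\kappa$ there is nothing to check. The functions $\lambda'$ and $\sigma'$ are treated symmetrically.

Obtain $\mathcal P_n$ by splitting each $C\in\mathcal P_{n-1}$ into the nonempty level sets of $(\lambda,\lambda',\sigma,\sigma')$. These pieces are convex by monotonicity. Property (i) follows by induction on $n$, applying (3) to the four ranks in turn.

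Each piece $D$ of $C$ has an upper bound in $C$: either $\sigma=\xi<\kappa$ on $D$ and $c_\xi$ is such a bound, or $\sigma=\kappa$ on $D$ and $D=\{\max C\}$. Likewise $D$ has a lower bound in $C$. Since $C$ is convex, the closure of $D$ in $K$ satisfies
$$\overline D\subseteq C.\tag{4}$$

*Proof of (ii).* Fix a point of $K$ and let $C_n$ be the member of $\mathcal P_n$ containing it. By (4), the set $\bigcap_nC_n=\bigcap_n\overline{C_n}$ is nonempty, compact and convex, so it is an interval $[x,y]$. We must show that $x=y$.

Suppose $x<y$. Some rank $r$ in our list has $r(x)\ne r(y)$. By left–right symmetry we may assume $r(x)<r(y)$. The open set
$$\{t:r(t)\le r(x)\}\cup\{t:t>x\}$$
contains $[x,y]$. By compactness it contains $C_{n-1}$ for all large $n$. Choose such an $n$ with $r_n=r$. Every $s\in C_{n-1}$ with $s\le x$ then has $r(s)\le r(x)$. Hence the function $\lambda$ used to split $C_{n-1}$ satisfies
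$$\lambda(x)=r(x)<r(y)\le\lambda(y).$$
This is impossible, since $x$ and $y$ both belong to $C_n$. ∎

It remains to give suitable weights to the ramps of Section 2. Weighted increasing functions are also used by Smith [9], who builds on Namioka's treatment of the extended long line [7].

**Proof of Theorem B.** We may assume that $K$ has at least two points. Take $F_n$ and $\Gamma$ from Section 2, and $\mathcal P_n$ from the Lemma. For each $f\in\Gamma$, use (ii) to choose an integer $n(f)\ge1$ so large that

- $f\in F_1\cup\dots\cup F_{n(f)}$, and
- the points $\max f^{-1}(0)$ and $\min f^{-1}(1)$ lie in different members of $\mathcal P_{n(f)}$.

By convexity and refinement,

> (5) if $N\ge n(f)$, then $f$ does not take both values $0$ and $1$ on any member of $\mathcal P_N$.

Define
$$\rho(x,y)=\sup_{f\in\Gamma}\frac{|f(x)-f(y)|}{n(f)}.$$
This is a metric because $\Gamma$ separates points. It is lower semicontinuous because it is a supremum of continuous functions. We show that it fragments $K$.

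Let $L\subseteq K$ be nonempty and let $N\ge1$. By (i), choose a nonempty relatively open $V\subseteq L$ contained in one member of $\mathcal P_N$. For $m=1,\dots,N$ in turn, do the following. If $V$ meets $U_f$ for some $f\in F_m$, choose one such $f$, and replace $V$ by a nonempty relatively open subset of $V\cap U_f$ on which $f$ oscillates by at most $1/N$. By (1), the new $V$ misses $U_g$ for every other $g\in F_m$. If there is no such $f$, leave $V$ unchanged.

Consider the final set $V$ and any $f\in\Gamma$ with $n(f)\le N$. Either $f$ oscillates by at most $1/N$ on $V$, or $V$ misses $U_f$. In the second case $f(V)\subseteq\{0,1\}$, so $f$ is constant on $V$ by (5). The functions with $n(f)>N$ contribute less than $1/N$ to $\rho$. Hence $V$ has $\rho$-diameter at most $1/N$. Since $N$ was arbitrary, $\rho$ fragments $K$. ∎

In particular, this proves [2, Corollary 4] without Arvanitakis's theorem.

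## References

[1] A. D. Arvanitakis, *Some remarks on Radon–Nikodým compact spaces*, Fund. Math. 172 (2002), 41–60.

[2] A. Avilés, *Linearly ordered Radon–Nikodým compact spaces*, Topology Appl. 154 (2007), 404–409; arXiv:0903.0160.

[3] A. Avilés, G. Martínez-Cervantes, G. Plebanek and S. Todorcevic, *On fragmentable compact lines*, arXiv:1806.08934 (2018).

[4] H. Bennett and D. Lutzer, *The Gruenhage property, property $\ast$, fragmentability, and $\sigma$-isolated networks in generalized ordered spaces*, Fund. Math. 223 (2013), 273–294.

[5] T. Ishiu and J. T. Moore, *Minimality of non-$\sigma$-scattered orders*, Fund. Math. 205 (2009), 29–44.

[6] L. Nachbin, *Topology and Order*, Van Nostrand, Princeton, 1965.

[7] I. Namioka, *Radon–Nikodým compact spaces and fragmentability*, Mathematika 34 (1987), 258–281.

[8] N. K. Ribarska, *Internal characterization of fragmentable spaces*, Mathematika 34 (1987), 243–257.

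[9] R. J. Smith, *A characterisation of compact, fragmentable linear orders*, preprint, arXiv:0811.2090 (2008).
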